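\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=11mm,itemsep=1mm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rK}{\mathrel{K}}
\newcommand{\rR}{\mathrel{R}}

\title[Relative boundedness and fiber products]{Relatively bounded homomorphisms and fiber products of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\colon A\to D$ and $h\colon B\to D$ be epimorphisms of finitely generated lattices. DeMeo, Mayr and Ru\v{s}kuc proved that their fiber product is finitely generated if both maps are bounded and $D$ satisfies Dean's condition. We weaken boundedness to a condition relating the two maps, and obtain an exact criterion for all finitely presented $A$ and $B$: the fiber product is finitely generated if and only if $D$ is finitely presented and $g,h$ are bounded relative to each other. For finitely presented $A,B,D$ the criterion is decidable. It extends to wider classes of lattices but, as we show, not to all finitely generated ones. We also prove that Dean's condition characterizes the lattices over which all fiber products of bounded epimorphisms are finitely generated, and that boundedness is decidable for every finitely generated sublattice of a finitely presented lattice.
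\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A,B,D$ are finitely generated lattices, $g\colon A\to D$ and $h\colon B\to D$ are epimorphisms, and
\[ C:=\{(a,b)\in A\times B\mid g(a)=h(b)\} \]
is their \emph{fiber product}. For $g=h$ this is the kernel of $g$. We ask when $C$ is finitely generated as a lattice. Mayr and Ru\v{s}kuc showed that in a congruence permutable variety it suffices for $D$ to be finitely presented, whereas for lattices even a finite $D$ is not enough \cite[Proposition 3.3, Example 7.5]{MR}.

The known positive result involves two notions. Following McKenzie \cite{McK}, the epimorphism $h$ is \emph{lower bounded} if each fiber $h^{-1}(d)$ has a least element, \emph{upper bounded} if each has a greatest element, and \emph{bounded} if both hold. A finitely generated lattice is lower bounded if some, equivalently every, epimorphism onto it from a finitely generated free lattice is lower bounded \cite[Theorem 2.13]{FJN}. Next, a lattice satisfies \emph{Dean's condition} for a finite generating set $P$ if for all non-empty finite subsets $S,T$ with $\bigwedge S\le\bigvee T$,
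\begin{equation}\label{D}\tag{D}
\text{the interval }\Bigl[\bigwedge S,\bigvee T\Bigr]\text{ contains an element of }S\cup T\cup P.
\end{equation}
By induction on $|S|+|T|$ it is enough to check this for $|S|=|T|=2$. The condition persists when $P$ is enlarged, and we say that the lattice satisfies \eqref{D} if it does so for some $P$. Finitely presented lattices satisfy \eqref{D}, and so do finitely generated lattices with Whitman's condition.

DeMeo, Mayr and Ru\v{s}kuc \cite[Theorem 1.1]{DMR} proved that $C$ is finitely generated if $g$ and $h$ are bounded and $D$ satisfies \eqref{D}. They showed that boundedness is necessary when $A$ and $B$ are free, or more generally satisfy Whitman's condition and are generated by join prime and by meet prime elements, but that it is not necessary in general \cite[Theorems 1.3, 1.4]{DMR}. We know of no later improvement of these results.

Our starting point is that a missing bound for one map can be made up for by the other map. Let $\Lambda(d)$ be the set of lower bounds of $h^{-1}(d)$ in $B$. We call $h$ \emph{lower bounded relative to $g$} if for each $a\in A$ there is a finite set $Y_a\subseteq B$ with the following property: whenever $d,e\in D$ and $g(a)\le d\vee e$, there are $c_1,c_2,c_3\in A$ and $y\in Y_a\cap\Lambda(d\vee e)$ such that
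\begin{equation}\label{eq:rel}
a\le c_1\vee c_2\vee c_3,\qquad g(c_1)\le d,\qquad g(c_2)\le e,\qquad g(c_3)\le h(y).
\end{equation}
In words, join covers in $D$ lift along $g$, up to a part on which $h$ is bounded below. For finitely presented $D$ the finiteness of $Y_a$ comes for free (Lemma~\ref{lem:finite}). \emph{Upper bounded relative to $g$} is defined dually, and \emph{bounded relative to $g$} means both.

A lower bounded $h$ is lower bounded relative to every $g$: take $c_1=c_2=0$ and $c_3=a$, and let $Y_a$ consist of the least element of $h^{-1}(g(a))$. Hence case (a) of our first result contains \cite[Theorem 1.1]{DMR}.

\begin{theorem}\label{thm:main}
Assume that $D$ satisfies \eqref{D} and that $g$ and $h$ are bounded relative to each other. Then $C$ is finitely generated in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g$ is bounded;
\item $B$ satisfies \eqref{D}, and $A$ or $D$ is finitely presented.
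\end{enumerate}
\end{theorem}

Of course the roles of the two maps may be exchanged. Theorem~\ref{thm:main} is proved in Section~\ref{sec:suff}. Relative boundedness is strictly weaker than boundedness already for finitely presented lattices:

\begin{example}\label{ex:M3}
Let $A$ be freely generated by the diamond $M_3$, with atoms $m_1,m_2,m_3$, and by elements $x_1,x_2,x_3$ subject to $m_i\le x_i$. Let $g\colon A\to M_3$ be the retraction with $g(x_i)=m_i$. Then $g(a)\le a$ for all $a$, so $g$ is lower bounded. It is upper bounded relative to itself, because $g(a)\ge d\wedge e$ implies $a\ge d\wedge e\wedge 1$ in $A$. So $\ker g$ is a finitely generated lattice.

The sublattice $F:=\langle x_1,x_2,x_3\rangle$ is free, as one sees by sending $M_3$ to the least element of a free lattice. Replacing each $m_i$ by $x_i$ in a term for $a$ gives an element of $F$ above $a$ with the same image under $g$. So if $g$ were upper bounded, then so would be its restriction to $F$. This is impossible, since $M_3$ is neither upper nor lower bounded \cite[Chapter II]{FJN}.
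\end{example}

Unlike boundedness, the new condition is necessary whenever the factors satisfy \eqref{D}.

\begin{theorem}\label{thm:converse}
Assume that $C$ is finitely generated.
\begin{enumerate}
\item If $B$ satisfies \eqref{D}, then $h$ is bounded relative to $g$.
\item If $A$ and $B$ satisfy \eqref{D}, then so does $D$.
\item If $A$ and $B$ are finitely presented, then so is $D$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:converse} combine to the following characterization.

\begin{corollary}\label{cor:char}
Let $A$ and $B$ satisfy \eqref{D}. Assume that one of $A,B,D$ is finitely presented or that one of $g,h$ is bounded. Then the following are equivalent:
\begin{enumerate}
\item $C$ is finitely generated.
\item $D$ satisfies \eqref{D}, and $g$ and $h$ are bounded relative to each other.
\end{enumerate}
In particular, for finitely presented $A$ and $B$, the fiber product is finitely generated if and only if $D$ is finitely presented and $g$ and $h$ are bounded relative to each other.
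\end{corollary}

By \cite[Example 1.2]{DMR}, the hypothesis on $D$ cannot simply be dropped from \cite[Theorem 1.1]{DMR}. We show that it cannot be weakened at all.

\begin{theorem}\label{thm:dean}
The following are equivalent for a finitely generated lattice $D$:
\begin{enumerate}
\item $D$ satisfies \eqref{D}.
\item The fiber product of any two bounded epimorphisms from finitely generated lattices onto $D$ is finitely generated.
\item The kernel of any epimorphism with finite fibers from a finitely generated lattice onto $D$ is finitely generated as a congruence.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:converse} and~\ref{thm:dean} are proved in Section~\ref{sec:nec}. One would like Corollary~\ref{cor:char} to hold for all finitely generated lattices. In Section~\ref{sec:ex} we show that then both implications fail, and that \eqref{D} for all three lattices is not enough either.

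\begin{theorem}\label{thm:ex}
There are examples of each of the following kinds.
\begin{enumerate}
\item $D$ is finite and $g$ is bounded relative to itself, but the lattice $\ker g$ is not finitely generated.
\item $B$ and $D$ are finite and $C$ is finitely generated, but $g$ is not bounded relative to $h$.
\item $A$ and $D$ satisfy \eqref{D} and $g$ is bounded relative to itself, but the lattice $\ker g$ is not finitely generated.
\end{enumerate}
\end{theorem}

We do not have a characterization that covers arbitrary finitely generated factors. For finitely presented lattices, however, ours is effective, as we show in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:decide}
The following problems are decidable.
\begin{enumerate}
\item Given finite presentations of $A,B,D$ and the values of the epimorphisms $g,h$ on the generators, is $C$ finitely generated?
\item Given a finite subset of a finitely presented lattice, is the sublattice it generates lower bounded?
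\end{enumerate}
\end{theorem}

For a finitely presented lattice itself, (2) is due to Freese and Nation; see \cite[page 251]{FJN} and \cite[Section 5]{DMR}. For sublattices satisfying \eqref{D} it is stated in \cite[Theorem 1.7]{DMR}, but see Remark~\ref{rem:gap}.

\section{Relatively bounded homomorphisms imply finite generation}\label{sec:suff}

A finitely generated lattice has bounds $0$ and $1$, which serve as the empty join and the empty meet. We write $\dn u$ and $\up u$ for principal ideals and filters, and $P^\vee$ for the set of joins of subsets of a finite set $P$. \emph{Induction on $a$ over $X$} means induction on the length of a term, with binary operations, that represents $a$ in the generators $X$.

We use Dean's solution of the word problem \cite{Dean} in the following form; see \cite[Section 2-3.1, Theorem 2-3.4]{FN}. Let $L$ be finitely presented. Then its order is decidable. Given finitely many elements of $L$, let $P$ consist of the generators and the values of all subterms of the relations and of terms for these elements. Then $L$ is freely generated by a partial lattice on $P$, it satisfies \eqref{D} for $P$, and $u\mapsto P\cap\dn u$ is a homomorphism into the lattice of ideals of that partial lattice. By the last fact and its dual, the elements $u_P:=\bigvee(P\cap\dn u)$ and $u^P:=\bigwedge(P\cap\up u)$ satisfy
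\begin{equation}\label{eq:refine}
(u\vee v)_P=u_P\vee v_P,\qquad (u\wedge v)^P=u^P\wedge v^P.
\end{equation}
We call such a set $P$ a \emph{presenting set}. Note that $p_P=p$ for $p\in P$.

A relation $R\subseteq A\times B$ is a \emph{bi-ideal} if $R(b):=\{a\mid a\rR b\}$ is a non-empty ideal for every $b$, and $\{b\mid a\rR b\}$ is a non-empty filter for every $a$. After reversing the order of $B$, these are the bi-ideals used to construct tensor products of semilattices; see \cite{GW}. Every bi-ideal is a sublattice containing $(0,0)$ and $(1,1)$. It follows that the bi-ideal generated by $Z\subseteq A\times B$ is
\begin{equation}\label{eq:gen}
[Z]=\bigl\{(a,b)\mid a\le a'\text{ and }b'\le b\text{ for some }(a',b')\in\langle Z\cup\{(0,0),(1,1)\}\rangle\bigr\}.
\end{equation}
The bi-ideal of interest is
\[ K:=K(g,h):=\{(a,b)\in A\times B\mid g(a)\le h(b)\}. \]
We call $K\cap(\{a\}\times B)$ the \emph{row} of $a$ and $K\cap(A\times\{b\})$ the \emph{column} of $b$. Reversing all orders and exchanging $(A,g)$ with $(B,h)$ turns $K$ into its transpose. It swaps rows with columns, and lower boundedness of $h$ relative to $g$ with upper boundedness of $g$ relative to $h$. We refer to the result of this operation as the \emph{mirror image} of a statement.

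The forward direction of the next lemma is essentially \cite[Remark 1.8]{DMR}.

\begin{lemma}\label{lem:split}
$C$ is a finitely generated lattice if and only if $K(g,h)$ and $K(h,g)$ are finitely generated bi-ideals.
\end{lemma}

\begin{proof}
If $a\rK b$ and $h(b')=g(a)$, then $(a,b\wedge b')\in C$. So each pair in $K$ lies in the bi-ideal generated by one pair from $C$, and likewise for $K(h,g)$. Hence any generating set of $C$ generates $K(g,h)$, and its transpose generates $K(h,g)$.

Conversely, if both bi-ideals are finitely generated, there is a finite $Z\subseteq C$ that generates them in this way. We may assume that $Z$ contains $(0,0)$ and $(1,1)$ and that $\langle Z\rangle$ projects onto both factors. Let $(a,b)\in C$. By \eqref{eq:gen}, $\langle Z\rangle$ contains pairs $(a_1,b_1)$ and $(a_2,b_2)$ with $a_2\le a\le a_1$ and $b_1\le b\le b_2$. It also contains pairs $(a,b_3)$ and $(a_3,b)$. Thus it contains
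\[ \bigl((a_1,b_1)\wedge(a,b_3)\bigr)\vee\bigl((a_2,b_2)\wedge(a_3,b)\bigr)=(a,b).\qedhere \]
\end{proof}

Any $b$ with $h(b)\ge d$ lies above a member of $h^{-1}(d)$. So $\Lambda(d)$ is also the set of lower bounds of $h^{-1}(\up d)$, and $d\le e$ implies $\Lambda(d)\subseteq\Lambda(e)$. Moreover $\Lambda(d)$ is an ideal, and $h(y)\le d$ for $y\in\Lambda(d)$. We use these facts without comment.

\begin{lemma}\label{lem:low}
Let $Y\subseteq B$ be finite and $d_1,\dots,d_n\in D$. There are $b_k\in h^{-1}(d_k)$ such that every $y\in Y$ below $b_1\vee\dots\vee b_n$ belongs to $\Lambda(d_1\vee\dots\vee d_n)$.
\end{lemma}

\begin{proof}
Put $s:=\bigvee_k d_k$. Since $h^{-1}(s)$ is closed under meets, it has an element $c$ that is above no $y\in Y\setminus\Lambda(s)$. Take arbitrary preimages of the $d_k$ and meet them with $c$.
\end{proof}

We will show that $K$ is generated by finitely many rows or by finitely many columns, and that each of these needs only finitely many generators. We begin with the second point.

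\begin{lemma}\label{lem:rows}
Let $h$ be lower bounded relative to $g$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ is lower bounded, or
\item $A$ is finitely presented, or
\item $A$ satisfies \eqref{D} and $D$ is finitely presented.
\end{enumerate}
Then every row of $K$ is contained in $[Z]$ for some finite $Z\subseteq K$.
\end{lemma}

\begin{proof}
Fix $a\in A$. In case (i) the row of $a$ is generated by $(a,b)$, where $b$ is least in $h^{-1}(g(a))$. In the other cases we first find a finite set $X\subseteq A$ containing $a$ such that, with $Y:=\bigcup_{x\in X}Y_x$, the following holds.
\begin{enumerate}
\item[$(*)$] If $x\in X$ and $g(x)\le d\vee e$, then $x$ is below the join of those $x'\in X$ that satisfy $g(x')\le d$, or $g(x')\le e$, or $g(x')\le h(y)$ for some $y\in Y\cap\Lambda(d\vee e)$.
\end{enumerate}

In case (ii) let $X$ be a presenting set containing $a$. If $x\in X$ and $x\le c_1\vee c_2\vee c_3$ as in \eqref{eq:rel}, then $x\le(c_1)_X\vee(c_2)_X\vee(c_3)_X$ by \eqref{eq:refine}. This gives $(*)$.

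In case (iii) let $A$ satisfy \eqref{D} for $X_0$, and let $P\supseteq g(X_0)$ be a presenting set of $D$. For all $x\in X_0$ and $d,e\in P^\vee$ with $g(x)\le d\vee e$, fix witnesses $c_1,c_2,c_3$ for \eqref{eq:rel}. Choose terms over $X_0$ for $a$ and for these finitely many witnesses. Let $X$ consist of $X_0$ and the values of all subterms of the chosen terms. We prove $(*)$ by induction on these subterms.

If $x\in X_0$, then $g(x)\le d_P\vee e_P$ by \eqref{eq:refine}, and the witnesses fixed for $x,d_P,e_P$ show $(*)$. The step for joins is clear. Let $x=x_1\wedge x_2$, and take $x\le c:=c_1\vee c_2\vee c_3$ as in \eqref{eq:rel}, with $y\in Y_x$. Then $g(c)\le d\vee e$. By \eqref{D} in $A$ there are three possibilities. If $x_i\le c$, we apply the induction hypothesis to $x_i$. If $x\le x_0\le c$ with $x_0\in X_0$, we apply the base case to $x_0$. If $x\le c_k$, then $x$ is itself one of the elements $x'$. Thus $(*)$ holds.

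Now enlarge $Y$ to a finite generating set of $B$, and put $R:=[K\cap(X\times Y)]$. We show by induction on $b$ over $Y$ that $x\rK b$ implies $x\rR b$ for all $x\in X$. This is clear if $b\in Y$ or $b$ is a meet. For $b=b_1\vee b_2$ apply $(*)$ to $d=h(b_1)$ and $e=h(b_2)$. Each $x'$ there satisfies $x'\rK b_1$, or $x'\rK b_2$, or $x'\rK y$ with $y\in Y$ and $y\le b$. So $x'\rR b$ for each $x'$, and hence $x\rR b$. The case $x=a$ is the assertion.
\end{proof}

The key step is a form of Dean's condition for $K$ whose interpolants lie in $A$ and $B$ rather than in $D$.

\begin{lemma}\label{lem:W}
Under the hypotheses of Theorem~\ref{thm:main} there are finite sets $X\subseteq A$ and $Y\subseteq B$ such that, whenever $a=a_1\wedge a_2$, $b=b_1\vee b_2$ and $a\rK b$, one of the following holds:
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=14mm]
\item $a_i\rK b$ for some $i$;
\item $a\rK b_j$ for some $j$;
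\item $a\le x$ and $x\rK b$ for some $x\in X$;
\item $a\rK y$ and $y\le b$ for some $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ satisfy \eqref{D} for $P$, where $P$ is a presenting set if $D$ is finitely presented. If (W1) and (W2) fail, then
\begin{equation}\label{eq:p}
g(a)\le p\le h(b)\quad\text{for some }p\in P.
\end{equation}
If $g$ is bounded, then (W3) holds with $x$ the greatest element of $g^{-1}(p)$. So assume case (b).

We claim that there are finite sets $E\subseteq D$ and $Y_1\subseteq B$ such that, whenever $p\in P$ and $p\le d\vee e$, there are $d_1,d_2,d_3\in E$ and $y\in Y_1\cap\Lambda(d\vee e)$ with
\begin{equation}\label{eq:E}
p\le d_1\vee d_2\vee d_3,\qquad d_1\le d,\qquad d_2\le e,\qquad d_3\le h(y).
\end{equation}
If $D$ is finitely presented, take $E:=P^\vee$, $Y_1:=\{0\}$ and $(d_1,d_2,d_3):=(d_P,e_P,0)$. If $A$ is finitely presented, choose $a_p\in g^{-1}(p)$ for $p\in P$ and a presenting set $Q$ containing these elements. Put $E:=g(Q^\vee)$ and $Y_1:=\bigcup_pY_{a_p}$. Given $a_p\le c_1\vee c_2\vee c_3$ as in \eqref{eq:rel}, the elements $d_k:=g((c_k)_Q)$ satisfy \eqref{eq:E} by \eqref{eq:refine}. This proves the claim.

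Let $B$ satisfy \eqref{D} for $Y_0$, and put $Y:=Y_0\cup Y_1$. For every triple $(d_1,d_2,d_3)\in E^3$ use Lemma~\ref{lem:low} to fix $b_k'\in h^{-1}(d_k)$ such that $b':=b_1'\vee b_2'\vee b_3'$ satisfies
\begin{equation}\label{eq:low}
Y_0\cap\dn b'\subseteq\Lambda(h(b')).
\end{equation}
Upper boundedness of $g$ relative to $h$ attaches a finite subset of $A$ to each of these finitely many elements $b'$. Let $X$ be the union of those subsets.

Now let $a,b,p$ be as in \eqref{eq:p}. Take $d_1,d_2,d_3,y$ as in \eqref{eq:E} for $d=h(b_1)$ and $e=h(b_2)$, and let $b'$ belong to this triple. Then $y\le b$ and
\[ g(a_1)\wedge g(a_2)\le p\le h(b')\le h(b). \]
By relative upper boundedness there are $c_1,c_2,c_3\in B$ and an upper bound $x\in X$ of $g^{-1}(g(a))$ with
\[ c:=c_1\wedge c_2\wedge c_3\le b',\qquad a_1\rK c_1,\qquad a_2\rK c_2,\qquad x\rK c_3. \]
In particular $a\le x$ and $a\rK c$. We apply \eqref{D} in $B$ to $c\le b'$.
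\begin{itemize}
\item If $c_i\le b'$ with $i\in\{1,2\}$, then (W1) holds. If $c_3\le b'$, then (W3) holds.
\item If $c\le b_j'$ with $j\in\{1,2\}$, then $g(a)\le d_j\le h(b_j)$, which gives (W2). If $c\le b_3'$, then $g(a)\le d_3\le h(y)$, which gives (W4).
\item If $c\le y_0\le b'$ with $y_0\in Y_0$, then $y_0\le b$ by \eqref{eq:low}, and (W4) holds.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:cols}
If $h$ is lower bounded relative to $g$ and the conclusion of Lemma~\ref{lem:W} holds, then $K$ is generated by finitely many of its columns.
\end{lemma}

\begin{proof}
We may assume that $X$ generates $A$ and $Y$ generates $B$. Let $R$ be generated by the columns of the elements of $Y\cup\bigcup_{x\in X}Y_x$. We prove $K(b)\subseteq R(b)$ by induction on $b$ over $Y$. This is clear if $b\in Y$ or $b$ is a meet. Let $b=b_1\vee b_2$, so that $K(b_j)\subseteq R(b)$ for $j=1,2$. We show that $a\rK b$ implies $a\rR b$ by a second induction, on $a$ over $X$.

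For $a\in X$, \eqref{eq:rel} gives $a\le c_1\vee c_2\vee c_3$ with $c_1\rK b_1$, $c_2\rK b_2$ and $c_3\rK y$, where $y\in Y_a$ and $y\le b$. All three $c_k$ lie in $R(b)$, hence so does $a$. The step for joins is clear. For $a=a_1\wedge a_2$ we conclude by the second induction in case (W1), by the first induction in case (W2), by the base case just treated in case (W3), and by the definition of $R$ in case (W4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses are preserved when all three orders are reversed, and this turns $K(g,h)$ into the transpose of $K(h,g)$. So by Lemma~\ref{lem:split} it suffices to show that $K$ is finitely generated. Note that the conclusion of Lemma~\ref{lem:W} is its own mirror image.

Suppose that $g$ is bounded, or that $B$ satisfies \eqref{D} and $D$ is finitely presented. By Lemma~\ref{lem:cols}, finitely many columns generate $K$. By the mirror image of Lemma~\ref{lem:rows}(i) or (iii), each of them lies in a finitely generated bi-ideal contained in $K$.

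In the remaining case $A$ is finitely presented. Finitely many rows generate $K$ by the mirror image of Lemma~\ref{lem:cols}, and Lemma~\ref{lem:rows}(ii) applies to each of them.
\end{proof}

\section{Finite generation implies relative boundedness}\label{sec:nec}

Joins of ideals are taken in the ideal lattice.

\begin{lemma}\label{lem:formula}
Let $B$ satisfy \eqref{D} for a set $Y$ containing $0$ and $1$, and let $R=[Z]$ for a possibly infinite set $Z\subseteq A\times Y$. Then for all $b=b_1\vee b_2$ in $B$,
\[ R(b)=R(b_1)\vee R(b_2)\vee\bigvee\{R(y)\mid y\in Y,\ y\le b\}. \]
\end{lemma}

\begin{proof}
Let $J$ be the right-hand side; clearly $J\subseteq R(b)$. By \eqref{eq:gen} it remains to show that $a'\in J$ for every $(a',b')\in\langle Z\cup\{(0,0),(1,1)\}\rangle$ with $b'\le b$. We use induction on $(a',b')$ over these generators. For a generator we have $b'\in Y$, and the step for joins is clear. Let $(a',b')=(a_1',b_1')\wedge(a_2',b_2')$, and apply \eqref{D} to $b_1'\wedge b_2'\le b_1\vee b_2$. If $b_i'\le b$, then $a'\le a_i'\in J$ by induction. If $b'\le b_j$, then $a'\in R(b_j)$. If $b'\le y\le b$ with $y\in Y$, then $a'\in R(y)$.
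\end{proof}

\begin{lemma}\label{lem:nec}
Assume that $B$ satisfies \eqref{D} and that $K$ is generated by finitely many columns. Then $h$ is lower bounded relative to $g$. If $A$ satisfies \eqref{D} as well, then so does $D$.
\end{lemma}

\begin{proof}
Choose a finite join-closed set $Y$ such that Lemma~\ref{lem:formula} applies to $R=K$. Then $a\rK b_1\vee b_2$ implies that there are $c_1,c_2,c_3\in A$ and $y\in Y$ with
\begin{equation}\label{eq:cover}
a\le c_1\vee c_2\vee c_3,\qquad c_1\rK b_1,\qquad c_2\rK b_2,\qquad c_3\rK y,\qquad y\le b_1\vee b_2.
\end{equation}
Given $g(a)\le d\vee e$, choose preimages $b_1,b_2$ of $d,e$ as in Lemma~\ref{lem:low}. Then $y\in\Lambda(d\vee e)$, so \eqref{eq:rel} holds with $Y_a=Y$.

Now let $A$ satisfy \eqref{D} for $X$, and let $d_1\wedge d_2\le e_1\vee e_2$ in $D$. Choose $a_i\in g^{-1}(d_i)$ and $b_j\in h^{-1}(e_j)$, and take \eqref{eq:cover} for $a=a_1\wedge a_2$. Apply \eqref{D} in $A$ to $a\le c_1\vee c_2\vee c_3$. If the interval between the two sides contains $a_i$, or $c_j$ with $j\le2$, or $c_3$, or some $x\in X$, then $[d_1\wedge d_2,e_1\vee e_2]$ contains $d_i$, $e_j$, $h(y)$ or $g(x)$, respectively. So $D$ satisfies \eqref{D} for $g(X)\cup h(Y)$.
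\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:split}, $K$ is finitely generated. So (1) and (2) follow from Lemma~\ref{lem:nec}, applied to the given lattices and to their duals.

For (3) let $Z$ be a finite generating set of $C$. Let $L$ be the free product of $A$ and $B$ modulo the relations $a=b$ for $(a,b)\in Z$. Then $L$ is finitely presented, and $a=b$ holds in $L$ for all $(a,b)\in C$. Hence the natural map $A\to L$ is onto and factors through $g$. The resulting epimorphism $D\to L$ has a left inverse induced by $g$ and $h$. Thus $D\cong L$.
\end{proof}

For Theorem~\ref{thm:dean} we use Day's method of repairing a failure of Whitman's condition by doubling \cite{Day}. For an interval $N$ of a lattice $L$ let
\[ L[N]:=(L\setminus N)\cup(N\times\{0,1\}), \]
with the natural map $\pi\colon L[N]\to L$. Put $u\le v$ if $\pi(u)\le\pi(v)$ and, in case both lie in $N\times\{0,1\}$, their second coordinates are in order too. Then $L[N]$ is a lattice and $\pi$ is an epimorphism. If $N=[s_1\wedge s_2,t_1\vee t_2]$ is non-empty and contains none of $s_1,s_2,t_1,t_2$, then in $L[N]$ the element $s_1\wedge s_2$ has second coordinate $1$ and $t_1\vee t_2$ has second coordinate $0$. Hence
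\begin{equation}\label{eq:double}
s_1\wedge s_2\not\le t_1\vee t_2\quad\text{in }L[N].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dean}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 1.1]{DMR}, and a case of Theorem~\ref{thm:main}. For (2)$\Rightarrow$(3) note that an epimorphism with finite fibers is bounded.

Suppose that (1) fails. Write $D$ as the union of a chain $P_0\subseteq P_1\subseteq\cdots$ of finite generating sets. For each $n$ there is a non-empty interval $N_n=[s_{n1}\wedge s_{n2},t_{n1}\vee t_{n2}]$ that contains none of $s_{n1},s_{n2},t_{n1},t_{n2}$ and is disjoint from $P_n$. Let $\widehat A$ be the sublattice of $\prod_nD[N_n]$ formed by the sequences all of whose entries have the same image in $D$, and let $\widehat g\colon\widehat A\to D$ be the natural map. Each $d\in D$ lies in only finitely many $N_n$, so $\widehat g$ has finite fibers. Let $A$ be generated by the finite set $\widehat g^{-1}(P_0)$, and let $g\colon A\to D$ be the restriction of $\widehat g$. It is onto.

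Let $\theta_n$ be the kernel of the projection $A\to D[N_n]$. Given finitely many pairs in $\ker g$, choose $n$ such that their images lie in $P_n$. These images are not doubled in $D[N_n]$, so the pairs lie in $\theta_n$. It remains to show that $\ker g\not\subseteq\theta_n$. Let $a$ be the meet of preimages of $s_{n1},s_{n2}$ in $A$, and $a'$ the join of preimages of $t_{n1},t_{n2}$. Then $(a,a\wedge a')$ belongs to $\ker g$, but not to $\theta_n$ by \eqref{eq:double}. So (3) fails.
\end{proof}

\section{Fiber products for which the criterion fails}\label{sec:ex}

The first two examples are built on the lattice from \cite[Section 3]{DMR}, which is $M_\N$ below. Let $L$ be the subspace lattice of the Fano plane. It consists of $0$, $1$, points $p_i$ and lines $\ell_k$ for $i,k\in\Z/7\Z$, where $p_i<\ell_k$ if and only if $k-i\in\{0,1,3\}$. For $\Gamma\in\{\N,\Z\}$ let $M_\Gamma$ arise from $L$ by replacing each $p_i$ and each $\ell_k$ by a chain $\{p_{i,j}\mid j\in\Gamma\}$, respectively $\{\ell_{k,m}\mid m\in\Gamma\}$, ordered like $\Gamma$. Elements of different chains are compared by
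\[ p_{i,j}\le\ell_{k,m}\iff
\begin{cases} j\le m+1&\text{and }k-i\in\{0,3\},\text{ or}\\ j\le m&\text{and }k-i=1.\end{cases} \]
Let $g\colon M_\Gamma\to L$ forget the second index.

If $u,v$ are incomparable, then $g(u)\vee g(v)$ is $1$ or a line. In the second case the common upper bounds of $u,v$ other than $1$ form a non-empty subset of the chain over that line, and this subset is bounded below. The same argument works for meets; for $\Gamma=\N$ note that $p_{i,0}$ lies below all $\ell_{k,m}$ with $p_i<\ell_k$. So $M_\Gamma$ is a lattice and $g$ is an epimorphism. In both lattices
\begin{equation}\label{eq:upward}
p_{i-1,j}\vee p_{i,j}=\ell_{i,j},\qquad \ell_{i,j}\wedge\ell_{i+3,j}=p_{i,j+1},
\end{equation}
and in $M_\Z$ also
\[ p_{i-3,j}\vee p_{i,j}=\ell_{i,j-1},\qquad \ell_{i,j}\wedge\ell_{i+1,j}=p_{i,j}. \]
Hence both are generated by the seven elements $p_{i,0}$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(1)]
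Consider $g\colon M_\Z\to L$. We verify \eqref{eq:rel} with $h=g$ and $Y_a=\{0,1\}$. If $d\vee e=1$, take $c_3=a$ and $y=1$, the only element of its fiber. Otherwise take $c_3=y=0$. The case of comparable $d,e$ is trivial. In the remaining case $d=p_i$ and $e=p_{i'}$ are distinct points, and $a\le p_{i,j}\vee p_{i',j}$ for large $j$. The dual condition is verified in the same way, using $\ell_{k,m}\wedge\ell_{k',m}$ for $m\to-\infty$.

Adding $1$ to all second indices is an automorphism $\sigma$ of $M_\Z$. The bi-ideals $R_n:=\{(a,b)\mid a\le\sigma^n(b)\}$ for $n\in\N$ form an ascending chain with union $K(g,g)$, and $(p_{0,n+1},p_{0,0})\notin R_n$. So $K(g,g)$ is not finitely generated, and by Lemma~\ref{lem:split} neither is $\ker g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(2)]
Take $g\colon M_\N\to L$. Let $B:=L[N]$ for the interval $N=\{p_1,\ell_4\}$, and let $h\colon B\to L$ be the natural map. Write $\beta(d)$ for the least element of $h^{-1}(d)$. The map $\beta$ preserves joins. Moreover $\beta(\ell_i)\wedge\beta(\ell_{i+3})=\beta(p_i)$ for all $i$: for $i\ne1$ the fiber of $p_i$ is a singleton, and $\ell_1\wedge(\ell_4,0)=(p_1,0)$. By \eqref{eq:upward}, the seven pairs $(p_{i,0},\beta(p_i))$ therefore generate all pairs $(a,\beta g(a))$. Any $(a,b)\in C$ equals $(a,\beta g(a))\vee(a_0,b)$, where $a_0$ is least in the fiber of $a$. There are only finitely many such pairs $(a_0,b)$, so $C$ is finitely generated.

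Let $b:=(p_1,0)$, so that $h(b)=\ell_1\wedge\ell_2$. The only upper bound of $g^{-1}(p_1)$ is $1$. If $g$ were upper bounded relative to $h$, we would have $b\ge c_1\wedge c_2\wedge c_3$ with $h(c_1)\ge\ell_1$, $h(c_2)\ge\ell_2$ and $h(c_3)=1$. But in $B$ any such meet lies above $\ell_1\wedge\ell_2=(p_1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(3)]
Let $U,V$ be disjoint three-element sets. The free lattice on three generators has infinite ascending and descending chains \cite[Chapter I]{FJN}. Fix terms $u_0>u_1>\cdots$ in the free lattice $F(U)$ and $v_0<v_1<\cdots$ in $F(V)$. Let $A$ be presented by the generators $X:=\{x,z\}\cup U\cup V$ and the relations
\begin{equation}\label{eq:pres}
x\le(x\wedge v_{n+1})\vee u_n,\qquad (z\vee u_{n+1})\wedge v_n\le z\qquad(n\in\N).
\end{equation}

\emph{Step 1: $A$ satisfies \eqref{D} for $X$.} Otherwise there is an interval $N$ as in \eqref{eq:double} that is disjoint from $X$. Each relation compares a term with a generator, and comparisons with undoubled elements are the same in $A[N]$ as in $A$. So \eqref{eq:pres} holds in $A[N]$, and the projection $A[N]\to A$ has a right inverse that is a homomorphism. This contradicts \eqref{eq:double}.

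\emph{Step 2: a bi-ideal $R\subseteq A\times A$.} Let $\Delta:=\{(y,y)\mid y\in X\}$, and note that $[\Delta]$ is the order of $A$. Put
\[ R:=[\Delta\cup\{(x\wedge v_n,z)\mid n\in\N\}]. \]
Joining $(x\wedge v_{n+1},z)$ with $(u_n,u_n)$ and using \eqref{eq:pres} gives $x\rR z\vee u_n$. Conversely, meeting $(x,z\vee u_{n+1})$ with $(v_n,v_n)$ and using \eqref{eq:pres} recovers $(x\wedge v_n,z)$. Hence also
\[ R=[\Delta\cup\{(x,z\vee u_n)\mid n\in\N\}]. \]
So $R$ is generated by a subset of $A\times X$, and by a subset of $X\times A$.

\emph{Step 3: $R$ is transitive.} For $y\in X\setminus\{x\}$, sending $y$ to $1$ and the other generators to $0$ respects \eqref{eq:pres}, and so defines a homomorphism $\chi\colon A\to\{0,1\}$. The inequality $\chi(a)\le\chi(b)$ holds on the generators of $R$ and hence on $R$. Also $\chi(c)=1$ implies $y\le c$, by induction on $c$. Thus $y\rR c$ implies $y\le c$. In the same way, sending $x$ to $0$ and the other generators to $1$ shows that $a\rR x$ implies $a\le x$. Consequently
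\begin{equation}\label{eq:trans}
a\rR b\text{ and }b\rR c\ \Longrightarrow\ a\rR c
\end{equation}
holds for $b\in X$, and it holds trivially for $b\in\{0,1\}$.

We extend \eqref{eq:trans} to all $b$ by induction over $X$. Let $b=b_1\vee b_2$ and $b\rR c$. Then $R(c)$ contains $R(b_1)$, $R(b_2)$, and $R(y)$ for every $y\in X\cup\{0,1\}$ below $b$. So it contains $R(b)$ by Lemma~\ref{lem:formula}. Meets are handled by the mirror image of that lemma.

Thus $R$ is a quasi-order that contains the order of $A$ and is compatible with the operations. Hence $R=K(g,g)$ for the natural map $g$ from $A$ onto $D:=A/(R\cap R^{-1})$. By Steps 1 and 2, Lemma~\ref{lem:nec} and its mirror image apply. So $D$ satisfies \eqref{D} and $g$ is bounded relative to itself.

\emph{Step 4: $R$ is not finitely generated.} Otherwise it is generated by $\Delta$ and the pairs $(x\wedge v_n,z)$ with $n\le m$, for some $m$. Define $\varphi\colon A\to F(U\cup V)$ by fixing $U\cup V$ and setting
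\[ \varphi(x):=u_m\wedge v_{m+1},\qquad \varphi(z):=u_{m+1}\vee v_m. \]
This respects \eqref{eq:pres}: for $n\le m$ we have $\varphi(x)\le u_n$ and $v_n\le\varphi(z)$, and for $n>m$ we have $\varphi(x)\le v_{n+1}$ and $u_{n+1}\le\varphi(z)$. Since $v_n\le\varphi(z)$ for $n\le m$, the inequality $\varphi(a)\le\varphi(b)$ holds on the assumed generators of $R$, hence on $R$. For the pair $(x\wedge v_{m+1},z)$ it reads
\[ u_m\wedge v_{m+1}\le u_{m+1}\vee v_m. \]
Each of the four alternatives in Whitman's condition yields $u_m\le u_{m+1}$ or $v_{m+1}\le v_m$, on sending all of $U$ or all of $V$ to $0$ or to $1$. This is a contradiction. By Lemma~\ref{lem:split}, $\ker g$ is not finitely generated.
\end{proof}

\section{Deciding finite generation and boundedness}\label{sec:alg}

We first express both problems in Theorem~\ref{thm:decide} as finitely many inclusions between ideals. The following is a version of \cite[Lemma 2.3(1)]{DMR} without boundedness assumptions.

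\begin{lemma}\label{lem:filter}
Let $\varphi\colon B\to L$ be a homomorphism, let $Y$ generate $B$, and let $L$ satisfy \eqref{D} for $P\supseteq\varphi(Y)$. Put $\Phi(u):=\varphi^{-1}(\up u)$, a possibly empty filter. Then $\Phi(u\wedge v)$ is generated as a filter by $\Phi(u)$, $\Phi(v)$ and the $\Phi(p)$ with $p\in P$, $p\ge u\wedge v$.
\end{lemma}

\begin{proof}
Use induction on $b\in\Phi(u\wedge v)$ over $Y$. If $b\in Y$, then $\varphi(b)\in P$. The step for meets is clear. If $b=b_1\vee b_2$, then by \eqref{D} either some $b_j$ lies in $\Phi(u\wedge v)$, or $b$ lies in one of the listed filters.
\end{proof}

For $d\in D$ define the ideals
\[ I(d):=g^{-1}(\dn d),\qquad J(d):=g^{-1}\bigl(\dn h(\Lambda(d))\bigr), \]
where $\dn W$ is the set of elements below some member of $W$. Both grow with $d$, and $J(d)\subseteq I(d)$.

\begin{lemma}\label{lem:finite}
Let $D$ be finitely presented, let $X$ be a finite generating set of $A$, and let $P\supseteq g(X)$ be a presenting set. Then $h$ is lower bounded relative to $g$ if and only if
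\begin{equation}\label{eq:IJ}
I(d\vee e)=I(d)\vee I(e)\vee J(d\vee e)
\end{equation}
for all $d,e\in P^\vee$.
\end{lemma}

\begin{proof}
Necessity is clear. Assume \eqref{eq:IJ} on $P^\vee$, and let $d,e\in D$. For $p\in P$ below $d\vee e$ we have $p\le d_P\vee e_P$, so $I(p)$ is contained in the right-hand side of \eqref{eq:IJ}. By the dual of Lemma~\ref{lem:filter}, \eqref{eq:IJ} therefore holds for all $d,e\in D$.

Given $a\in A$, take a presenting set $Q$ containing $g(a)$. For each of the finitely many $d,e\in Q^\vee$ with $g(a)\le d\vee e$, \eqref{eq:IJ} provides $c_1,c_2,c_3$ and $y\in\Lambda(d\vee e)$ satisfying \eqref{eq:rel}. Let $Y_a$ be the set of these elements $y$. For arbitrary $d,e$ with $g(a)\le d\vee e$ we have $g(a)\le d_Q\vee e_Q$, and the witnesses for $d_Q,e_Q$ serve for $d,e$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $X$ be finite, let $\varphi\colon F(X)\to L$ be a homomorphism, and let $L$ satisfy \eqref{D} for $P\supseteq\varphi(X)$. For $p\in P$ let $W_p$ be the set of lower bounds of $\Phi(p)=\varphi^{-1}(\up p)$. Then the image of $\varphi$ is a lower bounded lattice if and only if
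\begin{equation}\label{eq:sub}
\varphi^{-1}(\dn p)\subseteq\varphi^{-1}\bigl(\dn\varphi(W_p)\bigr)\quad\text{for all }p\in P\text{ with }\Phi(p)\ne\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
The image is lower bounded if and only if $\Phi(\varphi(w))$ is principal for every $w\in F(X)$. Condition \eqref{eq:sub} says that, whenever $\varphi(w)\le p$, some element of $\Phi(\varphi(w))$ is a lower bound of $\Phi(p)$. If $\Phi(\varphi(w))$ is principal, its least element is such a bound.

Conversely, assume \eqref{eq:sub} and use induction on $w$ over $X$. For $w\in X$ take $p=\varphi(w)$. For $w=w_1\vee w_2$ the filter $\Phi(\varphi(w))$ is an intersection of two principal filters. For $w=w_1\wedge w_2$ it is generated, by Lemma~\ref{lem:filter}, by two principal filters and by finitely many filters $\Phi(p)$. Each of the latter has a lower bound in $\Phi(\varphi(w))$. So $\Phi(\varphi(w))$ has a least element.
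\end{proof}

To test these inclusions we use finite quotients, extending the idea behind the standard homomorphism of \cite{FN}. As in automata theory, a subset $W$ of a finitely generated lattice $L$ is \emph{recognized} by a homomorphism $\tau$ onto a finite lattice $T$ if $W=\tau^{-1}(\tau(W))$. A recognizable set is specified by $T$, the values of $\tau$ on the generators, and $\tau(W)$. Finitely many such sets are recognized by a single computable $\tau$, obtained by mapping into a direct product. Hence inclusion between them is decidable. Preimages of recognizable sets under homomorphisms are effectively recognizable.

\begin{lemma}\label{lem:rec}
In a finitely presented lattice $L$ the following sets, and their duals, are recognizable, effectively in the given data:
\begin{enumerate}
\item principal ideals;
\item the join of two recognizable ideals;
\item the set of lower bounds of a non-empty recognizable filter;
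\item $\dn\varphi(W)$, for a homomorphism $\varphi\colon B\to L$ and a recognizable ideal $W$ of a finitely presented lattice $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give a computable map $\sigma$ from $L$ to a finite set such that $\sigma(u)$ tells whether $u$ is in the set in question, and $\sigma(u\vee v)$ and $\sigma(u\wedge v)$ depend only on $\sigma(u)$ and $\sigma(v)$. Then $\ker\sigma$ is a congruence of finite index. The quotient is computed by closing the generators under meets and joins, keeping one representative for each value of $\sigma$. Let $P$ be a presenting set of $L$.

(1) For $\dn q$ choose $P$ with $q\in P$, and put $\sigma(u):=P\cap\up u$. This works by \eqref{eq:refine}. Dually, principal filters are recognizable.

(2) Let $W=W_1\vee W_2$, and let $\tau$ recognize $W_1$, $W_2$ and all $\dn p$ for $p\in P$. Let $\sigma(u)$ consist of $\tau(u)$ and the truth value of $u\in W$. The latter can be computed in a finite quotient recognizing $W_1$, $W_2$ and $\up u$. We have $u\vee v\in W$ if and only if $u,v\in W$. By \eqref{D}, $u\wedge v\in W$ if and only if $u\in W$, or $v\in W$, or $u\wedge v\in W_1\cup W_2$, or $u\wedge v\le p$ for some $p\in P\cap W$. All of this is determined by $\sigma(u)$ and $\sigma(v)$.

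(3) Let $\tau\colon L\to T$ recognize the filter and all $\dn p$ for $p\in P$. The filter is one of the sets $G_t:=\tau^{-1}(\up t)$ for $t\in T$. Put
\[ U(u):=\{t\in T\mid G_t\subseteq\up u\},\qquad\sigma(u):=(\tau(u),U(u)). \]
This is computable by (1), and $U(u\vee v)=U(u)\cap U(v)$. Let $w:=u\wedge v$ and
\[ U_0:=U(u)\cup U(v)\cup\bigcup\{U(p)\mid p\in P,\ p\ge w\}. \]
The sets $P\cap\up w$ and $U_0$ are determined by $\sigma(u)$ and $\sigma(v)$. So it suffices to show that $U(w)$ is the largest subset $U\subseteq T$ such that, for every $t\in U$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\le p$ for all $p\in P\cap G_t$, and
\item $t\le t_1\vee t_2$ implies $t_1\in U$ or $t_2\in U$ or $t_1\vee t_2\in U_0$.
\end{enumerate}

Let $U$ have these properties. We show by induction on $c$ over $P$ that $t\in U$ and $c\in G_t$ imply $w\le c$. Generators are covered by (i), and the step for meets is clear. For $c=c_1\vee c_2$ apply (ii) to $t_i=\tau(c_i)$. If $t_i\in U$, then $w\le c_i$ by induction. If $t_1\vee t_2=\tau(c)\in U_0$, then $c$ lies above $u$, $v$ or some $p\ge w$. Hence $U\subseteq U(w)$.

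Clearly $U(w)$ satisfies (i). Suppose that it violates (ii) at $t,t_1,t_2$. Choose $c_i\in G_{t_i}$ with $w\not\le c_i$. As $t_1\vee t_2\notin U_0$ and $G_{t_1\vee t_2}$ is a filter, some $c\in G_{t_1\vee t_2}$ lies above none of $u$, $v$ and the $p\in P\cap\up w$. Replacing $c_i$ by $c_i\wedge c$, we may assume $c_1\vee c_2\le c$. Since $c_1\vee c_2\in G_t$, we have $u\wedge v\le c_1\vee c_2$. This inequality violates \eqref{D}, a contradiction.

(4) Choose $P$ to contain the images of the generators of $B$, and let $\tau\colon B\to T$ recognize $W$. With $\Phi$ as in Lemma~\ref{lem:filter}, let $t(u)$ be the least element of $\tau(\Phi(u))$, or a new top element $\infty$ if $\Phi(u)$ is empty. It is computable because $\Phi(u)$ is effectively recognizable. From $\Phi(u\vee v)=\Phi(u)\cap\Phi(v)$ and Lemma~\ref{lem:filter} we get
\[ t(u\vee v)=t(u)\vee t(v),\qquad t(u\wedge v)=t(u)\wedge t(v)\wedge\bigwedge\{t(p)\mid p\in P,\ p\ge u\wedge v\}. \]
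Further, $u\in\dn\varphi(W)$ means that $\Phi(u)$ meets $W$. As $W$ is an ideal recognized by $\tau$, this is equivalent to $t(u)\in\tau(W)$. So $\sigma(u):=(P\cap\up u,t(u))$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
(1) By Corollary~\ref{cor:char} we have to decide whether $g$ and $h$ are bounded relative to each other. By symmetry and duality it suffices to decide whether $h$ is lower bounded relative to $g$. By Lemma~\ref{lem:finite} this amounts to finitely many equations \eqref{eq:IJ}. The sets $I(d)$ and $h^{-1}(\up d)$ are effectively recognizable by Lemma~\ref{lem:rec}(1). Then so is $\Lambda(d)$ by part (3), $J(d)$ by part (4), and the right-hand side of \eqref{eq:IJ} by part (2). Hence each equation can be tested.

(2) Write the sublattice as the image of a homomorphism $\varphi\colon F(X)\to L$, and take a presenting set $P\supseteq\varphi(X)$. By Lemma~\ref{lem:rec}(1), (3) and (4), we can test whether $\Phi(p)$ is empty, and both sides of \eqref{eq:sub} are effectively recognizable. Now apply Lemma~\ref{lem:sub}.
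\end{proof}

\begin{remark}\label{rem:gap}
The algorithm for sublattices in the proof of \cite[Theorem 1.7]{DMR} tests whether the image of the sublattice under a standard homomorphism $f$ is lower bounded. Here $f(u)$ is the greatest element below $u$ of a certain finite join-closed set containing the partial lattice $P$. This test can reject a lower bounded sublattice. In Example~\ref{ex:M3} take $P=M_3\cup\{x_1,x_2,x_3\}$. The sublattice $F$ is free, so it is bounded and satisfies \eqref{D}. But $g(u)\le f(u)\le u$ for all $u$, whence $g=gf$. So the finite lattice $f(F)$ maps onto $M_3$ and is not lower bounded. This does not affect the algorithm in \cite{DMR} for finitely presented lattices themselves, and our proofs do not use the test. We make no claim that our algorithms run in exponential time.
\end{remark}

\end{document}
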